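# The population size bias of Diffusion Monte Carlo: an exact solution for clusters with a breathing mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the stationary energy bias of fixed-population Diffusion Monte Carlo depends jointly on the system size and the number $M$ of walkers. The systems considered have an exact breathing mode, and the trial function has the wrong width. They include interacting Bose clusters with Jastrow trial functions. Below a critical population the bias is extensive. We compute its limit exactly, and the formula is also a lower bound at every finite size and population. Above the critical population we determine the bias up to powers of $\ln M$. Its decay exponent rises continuously from zero and, for narrow trial functions, never reaches one. For $N$ particles the critical population grows as $e^{cN}$, $e^{cN^{4/3}}$ or $e^{cN^2}$, depending on the system.

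## I. INTRODUCTION

Diffusion Monte Carlo (DMC) computes ground state energies by propagating $M$ branching random walkers in imaginary time. Keeping $M$ finite biases the energy, and the usual remedy is to extrapolate in $1/M$ [1,2].

Boninsegni and Moroni [3] found numerically that this remedy fails for a cluster of only 48 parahydrogen molecules. Their bias decayed as $M^{-k}$, with $k\approx0.34$ for a good trial function and $k\approx0.20$ for a poorer one. Their data also suggested that the required population grows exponentially with the particle number $N$.

Nemec [4] had given an approximate argument for exponential cost. Warren and Hinde [5] had observed rapid growth for forward-walking estimates in the isotropic oscillator. Later simulations found exponential growth in spin chains [6]. In Bose–Hubbard chains they found nonuniversal exponents, with a crossover to $1/M$ [7]. On the rigorous side, time-uniform error bounds on noncompact spaces now reach the rate $M^{-1/2}$ [8,9]. These are upper bounds for a fixed system. They do not determine the joint dependence on $N$ and $M$, or the observed exponents.

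Here we solve that problem for a family of continuum many-body systems. There are three regimes.

1. Below a critical population the bias is extensive. For small time steps, DMC returns the variational energy of an explicit state intermediate between the trial state and the ground state.
2. Above it the bias decays with an explicit, continuously varying exponent $0<k<1$.
3. The $1/M$ law begins only at a second, exponentially larger population. For sufficiently narrow trial functions it never begins.

There are precedents for *independent* samples. Importance sampling has a relative-entropy threshold [10]. Finite-sample free energy estimates show anomalous powers and random energy model transitions [11–13]. Those results do not cover a population that is resampled indefinitely and carries its earlier errors with it. We also use an idea from the cutoff theory of traveling fronts [14,15], namely that the foremost individuals govern a finite population. No cutoff approximation enters our proofs.

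Section II defines the algorithm. Section III introduces the model and the basic estimates. Section IV states and proves the results, and Section V discusses their scope.

## II. METHODS

Let $\hat{\mathcal H}$ have ground state $\Phi_0$ and ground state energy $E_0$, and let $\Psi_T$ be the trial function. To exclude time step error we use the exact importance-sampled propagator over a time $\tau>0$:

$$Q(R,dR')=\frac{\Psi_T(R')}{\Psi_T(R)}\langle R|e^{-\tau(\hat{\mathcal H}-E_0)}|R'\rangle\,dR',\qquad G=Q1. \tag{1}$$

We write $\mu(f)=\int f\,d\mu$. Let $\eta_n$ be the empirical distribution of the $M$ walkers at step $n$, and let $\mathcal F_n$ be the history up to that step.

The population is controlled by stochastic reconfiguration [1,8]. Each new walker picks a parent with probability proportional to $G$ and moves from it with the kernel $Q/G$. Given $\mathcal F_n$, the new walkers are therefore independent with common law

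$$\bar\eta_{n+1}=\eta_nQ/\eta_n(G). \tag{2}$$

The energy estimate at step $n$ is $E_0-\tau^{-1}\ln\eta_n(G)$. Neither this estimate nor the algorithm depends on the constant $E_0$ inserted in (1). As $\tau\to0$ the estimate becomes the population average of the local energy. The **population size bias** is

$$b=-\tau^{-1}\,\mathbb E\ln\eta_n(G), \tag{3}$$

where $\mathbb E$ and $\mathbb P$ always refer to the stationary process.

The mixed and pure distributions are $\pi\propto\Phi_0\Psi_T$ and $\rho\propto\Phi_0^2$. Put $h=d\rho/d\pi$. Then $Qh=h$, and $Kf=h^{-1}Q(hf)$ defines a Markov kernel with invariant law $\rho$. We also use

$$H_n=\bar\eta_n(h),\qquad p_n(f)=\frac{\eta_n(hf)}{\eta_n(h)},\qquad \bar p_n(f)=\frac{\bar\eta_n(hf)}{H_n}=p_{n-1}(Kf).$$

## III. MODEL AND CALCULATIONS

### A. Hamiltonians and trial functions

In oscillator units, consider

$$\hat{\mathcal H}=-\tfrac12\nabla^2+\tfrac12|R|^2+U(R),\qquad \Phi_0=P(R)\,e^{-|R|^2/2},$$

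on $\mathbb R^d$ or on a nodal cell. Here $U$ is homogeneous of degree $-2$ and $P$ is homogeneous of degree $\nu$, so that $E_0=\nu+d/2$. Three examples follow. In the first two the center of mass is removed.

- **(a)** A self-bound cluster of $N$ bosons in three dimensions, with pair potential $r^2/2N$. Here $P=1$ and $E_0=3(N-1)/2$.
- **(b)** The one-dimensional Calogero cluster [16], with pair potential $r^2/2N+\lambda(\lambda-1)/r^2$ and $\lambda>1$. Here $P=\prod_{i<j}r_{ij}^\lambda$ and $E_0=(N-1)(1+\lambda N)/2$.
- **(c)** Closed shells of $N$ free spin-polarized fermions in a three-dimensional trap, simulated with exact nodes. Here $E_0\sim\frac34 6^{1/3}N^{4/3}$.

The trial function is

$$\Psi_T=P(R)\,e^{-a|R|^2/2},\qquad a>0,\quad a\ne1.$$

In (a) and (b) it is a Jastrow product. We keep $a$ and $\tau$ fixed and use $E_0$ as the measure of size. Constants $c,C>0$ never depend on $E_0$ or $M$.

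Set

$$\epsilon=\frac{a-1}2,\qquad z=|R|^2,\qquad x=\frac{\epsilon z}{E_0},\qquad w_\theta=e^{\theta E_0x}.$$

Monotonicity refers to $x$ unless stated otherwise. We call $y$ *admissible* if $y/\epsilon\ge0$, that is, if it lies in the closure of the range of $x$.

Under $\rho$ and $\pi$, the variable $z$ has a gamma law of shape $E_0$, with rates $1$ and $1+\epsilon$ respectively. Hence

$$h=(1+\epsilon)^{-E_0}w_1,\qquad \rho(\ln h)=\sigma_cE_0,\qquad \sigma_c=\epsilon-\ln(1+\epsilon)>0. \tag{4}$$

### B. The propagator

On functions of $z$, the operator $-\Phi_0^{-1}(\hat{\mathcal H}-E_0)\Phi_0$ acts as $2z\partial_z^2+2(E_0-z)\partial_z$. This is the exact breathing mode of scale-invariant systems [16,17]. With $q=e^{-2\tau}$, integration gives

$$Ke^{tz}=[1-(1-q)t]^{-E_0}\exp\frac{qtz}{1-(1-q)t}. \tag{5}$$

It follows that

$$Qw_\theta=s(\theta)^{-E_0}w_{\varphi(\theta)},\qquad s(\theta)=1+\gamma(1-\theta),\qquad \varphi(\theta)=1-\frac{q(1-\theta)}{s(\theta)}, \tag{6}$$

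where $\gamma=(1-q)\epsilon$.

On $[0,1]$ we have $s>(1+q)/2>\sqrt q$. Thus $\varphi'=q/s^2$ has a maximum $\kappa\in[q,1)$, and

$$1-\varphi(\theta)\le\kappa(1-\theta).$$

The iterates $\theta_j=\varphi^j(0)$ therefore increase geometrically to 1. Since $1+\epsilon(1-\varphi)=[1+\epsilon(1-\theta)]/s$, we obtain

$$\prod_{j\ge0}s(\theta_j)=1+\epsilon,\qquad g_j:=Q^j1=h\,[1+\epsilon(1-\theta_j)]^{E_0}e^{-(1-\theta_j)\epsilon z}. \tag{7}$$

**Lemma 1.** If $g>0$ and $f/g$ is monotone, then $Qf/Qg$ and $Kf/Kg$ are monotone in the same direction.

*Proof.* By (5), $K$ is a Poisson mixture of gamma laws. Up to positive factors depending on one variable only, the densities of $K$ and $Q$ are $\sum_l c_l(zz')^l$ with $c_l>0$. The logarithm of this sum is convex in $\ln z+\ln z'$. The kernels thus have monotone likelihood ratios in $z$, and hence also in $x$. The claim is the standard consequence of this property [18]. ∎

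**Lemma 2.** The walkers' $z$ coordinates form an ergodic Markov chain. In the stationary state their maximum $z_n^*$ satisfies

$$\mathbb P\{z_n^*>C(E_0+\ln M+t)\}\le e^{-t},\qquad t\ge0. \tag{8}$$

*Proof.* Since $\varphi'(0)<1$, Eq. (6) near $\theta=0$ gives $G^{-1}Qe^{t_0z}\le e^{CE_0+\kappa't_0z}$ for some $t_0>0$ and $0<\kappa'<1$. Bounding the maximum by the sum,

$$\mathbb E[e^{t_0z_{n+1}^*}|\mathcal F_n]\le Me^{CE_0+\kappa't_0z_n^*}\le\tfrac12e^{t_0z_n^*}+e^{C(E_0+\ln M)}.$$

The transition density is positive and continuous, including at starting points with some $z_i=0$. The Foster–Lyapunov criterion [19] gives ergodicity and $\mathbb Ee^{t_0z^*}\le2e^{C(E_0+\ln M)}$. Markov's inequality gives (8). ∎

### C. The functions that determine the bias

For real $y$ define

$$\Lambda_y(\theta)=[\varphi(\theta)-\theta]\,y-\ln s(\theta),\qquad B(y)=-\min_{0\le\theta\le1}\Lambda_y(\theta). \tag{9}$$

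Differentiation gives

$$\Lambda_y'=(1-\varphi')(Y-y),\qquad Y(\theta)=\frac{\gamma s}{s^2-q}.$$

The function $Y$ is strictly increasing, with $Y(1)=\epsilon$. The minimizer $\vartheta(y)$ in (9) is therefore unique and nondecreasing in $y$, and $\vartheta(y)<1$ exactly when $y<\epsilon$. The function $B$ is continuous and nonincreasing. It is positive for $y<\epsilon$ and zero otherwise. For admissible $y$ we also have $\Lambda_y''\ge\gamma^2/s^2\ge c$.

Next define

$$J_y(\theta)=\int_\theta^1(1-\varphi')(y-Y)_+\,d\theta',\qquad A_y(\theta)=\sum_{j\ge0}J_y(\varphi^j(\theta)),\qquad S(y)=A_y(0). \tag{10}$$

Thus $J_y=\Lambda_y+B(y)$ on $[0,\vartheta(y)]$, while $J_y=A_y=0$ on $[\vartheta(y),1]$. Also, $A_y$ is nondecreasing in $y$.

The function $S$ is convex. It vanishes for $y\le Y(0)$ and increases strictly to infinity beyond that point. By (7),

$$S(\epsilon)=\sum_j\Lambda_\epsilon(\theta_j)=\sigma_c.$$

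For $\sigma\ge0$, let $y_\sigma\ge Y(0)$ solve $S(y_\sigma)=\sigma$, and put

$$\beta_\tau(\sigma)=B(y_\sigma)/\tau. \tag{11}$$

This continuous function is positive exactly when $\sigma<\sigma_c$.

### D. Sampling estimates

Define the capped exponentials $f_\theta^y=\exp[\theta E_0\min(x-y,0)]$.

**Lemma 3.** Let $\mu$ be a positive measure, and suppose $\Lambda(\theta)=E_0^{-1}\ln\mu(e^{\theta E_0(x-y)})$ is finite near its minimizer $\vartheta$ on $[0,1]$. Then

$$E_0\Lambda(\vartheta)-\sqrt{E_0\Lambda''(\vartheta)}\le\ln\mu(f_1^y)\le E_0\Lambda(\vartheta).$$

*Proof.* The upper bound follows from $f_1^y\le e^{\vartheta E_0(x-y)}$.

For the lower bound, tilt $\mu$ by this exponential and normalize. Then $X=x-y$ has mean $\Lambda'(\vartheta)$ and variance $\Lambda''(\vartheta)/E_0$, and

$$\mu(f_1^y)=e^{E_0\Lambda(\vartheta)}\big\langle e^{-E_0[\vartheta X_++(1-\vartheta)X_-]}\big\rangle .$$

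The expression in square brackets is 1-Lipschitz in $X$. By optimality of $\vartheta$, it vanishes at $X=\Lambda'(\vartheta)$. Jensen's inequality completes the proof. ∎

For $0\le\theta\le1$ put

$$W_n(\theta)=\frac{\eta_n(w_\theta)}{\bar\eta_n(w_\theta)},\qquad L(\theta)=-\frac{\mathbb E\ln W_n(\theta)}{E_0},\qquad \omega_n=\bar p_n\Big(\min\Big\{1,\frac h{MH_n}\Big\}\Big).$$

**Lemma 4.** The function $L$ is nondecreasing, with $L(0)=0$ and $L(1)=\tau b/E_0$. Moreover, for nondecreasing $f$ with values in $[0,1]$,

$$\bar p_n(f)-\omega_n\le\mathbb E[p_n(f)|\mathcal F_{n-1}]\le\bar p_n(f). \tag{12}$$

*Proof.* Condition on $\mathcal F_{n-1}$. Let $\xi=w_\theta/\bar\eta_n(w_\theta)$, and let $\xi_i$ be its values at the walkers. By symmetry,

$$\mathbb E\,\frac{\eta_n(w_\theta f)}{\eta_n(w_\theta)}=\bar\eta_n(\xi vf),\qquad v(x)=\mathbb E\,\frac{M}{\xi(x)+\xi_2+\dots+\xi_M}.$$

The function $v$ is nonincreasing, and $\bar\eta_n(\xi v)=1$. For nondecreasing $f$, Chebyshev's association inequality therefore gives $\bar\eta_n(\xi vf)\le\bar\eta_n(\xi f)$. Taking $f=x$ shows that $L'\ge0$, with (8) justifying differentiation under the expectation. Taking $\theta=1$ gives the upper bound in (12).

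Jensen's inequality gives $v\ge M/(\xi+M)\ge1-\min(1,\xi/M)$, which yields the lower bound in (12).

Finally, $\bar\eta_{n+1}(h)=\eta_n(h)/\eta_n(G)$, so stationarity gives the value of $L(1)$. ∎

Let $\psi(w)=\min\{|w-1|,(w-1)^2\}$.

**Lemma 5.** For large $E_0$, $M\ge8$ and $0\le\theta\le1$, we have $\omega_n\ge4/M$ and

$$\mathbb E[\psi(W_n(\theta))|\mathcal F_{n-1}]\le8\omega_n,\qquad \mathbb E[\psi(W_n(1))|\mathcal F_{n-1}]\ge\frac{\omega_n}{4e}. \tag{13}$$

*Proof.* Keep the conditioning and the notation of the previous proof.

For the upper bound, split each $\xi_i$ according to whether it exceeds $M$. This gives $W-1=X_1+X_2$ with centered terms satisfying

$$\mathbb EX_1^2\le M^{-1}\mathbb E[\xi^2;\xi\le M],\qquad \mathbb E|X_2|\le2\,\mathbb E[\xi;\xi>M].$$

Since $\psi(W)\le4X_1^2+2|X_2|$,

$$\mathbb E\psi(W)\le4\,\mathbb E[\xi\min(1,\xi/M)]\le8\,\mathbb E\frac{\xi^2}{\xi+M}.$$

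The functions $\xi$ for parameters $\theta$ and $1$ are nondecreasing, have equal means and cross once. The mean of the convex function $\xi^2/(\xi+M)$ is therefore largest at $\theta=1$, where it is at most $\omega_n$.

Now take $\theta=1$. The bound $\Lambda_y''\ge c$ gives $Qw_{1/2}\le e^{-cE_0}\sqrt{Qw_0\,Qw_1}$ pointwise. By Cauchy–Schwarz, $\mathbb E\xi^{1/2}\le e^{-cE_0}$. Hence $\mathbb E[\xi;\xi\le8]\le1/2$ for large $E_0$, which implies $\omega_n\ge4/M$.

Finally, $\psi(w)\ge(1-w)(e^{-w}-e^{-1})$. By independence and Jensen's inequality,

$$\mathbb E\psi(W)\ge\mathbb E[(\xi-1)(1-e^{-\xi/M})]\,(\mathbb Ee^{-\xi/M})^{M-1}\ge e^{-1}\Big(\frac{\omega_n}2-\frac1M\Big)\ge\frac{\omega_n}{4e}.\qquad∎$$

## IV. RESULTS

**Theorem 1 (extensive bias).**

(i) For every system size and every $M\ge1$,

$$b\ge E_0\,\beta_\tau\Big(\frac{\ln M}{E_0}\Big).$$

(ii) If $E_0\to\infty$ and $E_0^{-1}\ln M\to\sigma\in(0,\infty)$, then $b/E_0\to\beta_\tau(\sigma)$.

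(iii) Statement (ii) holds for every stationary run of any reconfiguration rule whose new walkers are conditionally independent, with laws averaging to (2). This includes stratified, residual and acceptance–rejection rules.

**Theorem 2 (bias above the threshold).** Fix $\sigma_1>\sigma_c$ and put $\Gamma(M)=\rho(\min\{1,h/M\})$. For all sufficiently large $E_0$ and every $M\ge e^{\sigma_1E_0}$,

$$c\,(\ln M)^{-3}\,\Gamma(M)\le b\le C\,(\ln M)^{5}\,\Gamma(M). \tag{14}$$

**Corollary (explicit laws).**

(1) For $0<\sigma<\sigma_c$, the energy in the limit $E_0\to\infty$ followed by $\tau\to0$ is given by

$$\frac{E_0+b}{E_0}\to\frac12\Big(\alpha+\frac1\alpha\Big). \tag{15}$$

Here $\alpha$ is the unique number between $a$ and $1$ satisfying

$$\sigma=\frac{a-\alpha}{2\alpha}+\frac{(\alpha-1)^2}{4\alpha}\ln\frac{a-1}{\alpha-1}-\frac{(\alpha+1)^2}{4\alpha}\ln\frac{a+1}{\alpha+1}. \tag{16}$$

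The right side of (15) is the variational energy of $Pe^{-\alpha|R|^2/2}$, in units of $E_0$.

(2) If $E_0\to\infty$ and $E_0^{-1}\ln M\to\sigma>\sigma_c$, then for every $\tau$,

$$-\frac{\ln b}{E_0}\to\int_{\sigma_c}^\sigma k(\sigma')\,d\sigma',\qquad 
k(\sigma)=\begin{cases}\dfrac1\epsilon-\dfrac1{\sigma+\ln(1+\epsilon)},&\sigma<\sigma_2,\\[2mm] 1,&\sigma\ge\sigma_2.\end{cases} \tag{17}$$

Here $\sigma_2=\epsilon/(1-\epsilon)-\ln(1+\epsilon)$ for $a<3$, and $\sigma_2=\infty$ for $a\ge3$. Thus $-k$ is the slope of the limiting plot of $\ln b$ against $\ln M$.

(3) If $a>3$ and $E_0$ is fixed and large, then $b=M^{-2/(a-1)+o(1)}$ as $M\to\infty$.

(4) The smallest population that meets a fixed tolerance on $b$ is $\exp[(\sigma_c+o(1))E_0]$.

### A. The lower bound at finite size

We prove Theorem 1(i). Write $\sigma=E_0^{-1}\ln M$. The function $F(\theta)=E_0^{-1}\mathbb E\ln\eta_n(w_\theta)$ is convex, with $F(0)=0$. Set

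$$y=F'(1),\qquad V(\theta)=F(\theta)-F(1)+(1-\theta)y.$$

By convexity, $V$ is nonnegative and nonincreasing on $[0,1]$.

Let $x^*$ be the largest $x$ in the population. Then $y=\mathbb Ep_n(x)\le\mathbb Ex^*$, while $\eta_n(w_1)\ge e^{E_0x^*}/M$. Consequently

$$V(0)=y-F(1)\le\sigma.$$

Equations (2), (3) and (6), together with stationarity, give the exact identity

$$L(\theta)=V(\varphi(\theta))-V(\theta)+\Lambda_y(\theta)+\tau b/E_0. \tag{18}$$

For $\theta\le\vartheta=\vartheta(y)$, Lemma 4 and the monotonicity of $V$ imply

$$0\le L(\theta)\le L(\vartheta)\le-B(y)+\tau b/E_0. \tag{19}$$

Substituting (18) for $L(\theta)$ in (19) yields

$$V(\theta)\ge V(\varphi(\theta))+J_y(\theta). \tag{20}$$

This also holds for $\theta>\vartheta$, where $J_y=0$. Iterating from $\theta=0$ gives $\sigma\ge V(0)\ge S(y)$, so $y\le y_\sigma$. By (19),

$$\tau b/E_0\ge B(y)\ge B(y_\sigma).\qquad∎$$

### B. Advance of the population

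For the matching upper bound, we show that the population reaches any level $y<\epsilon$ with $S(y)<\sigma$ and stays there. Define

$$r_n^y(\theta)=\frac1{E_0}\ln\frac{\eta_n(f_\theta^y)}{\eta_n(f_1^y)},$$

and define $\bar r_n^y$ in the same way using $\bar\eta_n$. These functions are convex and nonnegative on $[0,1]$, and they vanish at $\theta=1$. Directly from the definition,

$$r_n^{y'}\le r_n^y+(y'-y)\qquad\text{for }y'\ge y. \tag{21}$$

**Lemma 6.** Uniformly for admissible $y$ in a bounded set, and for $0\le\theta\le1$,

$$Qf_1^y\ge m f_1^y\quad\text{with}\quad \ln m=-E_0B(y)+O(\sqrt{E_0}), \tag{22}$$

$$\bar r_{n+1}^y(\theta)\le r_n^y(\varphi(\theta))+\Lambda_y(\theta)+B(y)+O(E_0^{-1/2}). \tag{23}$$

*Proof.* Drop the superscript $y$, and let $m$ be the value of $Qf_1$ at $x=y$. Lemma 3 gives the estimate for $\ln m$.

By Lemma 1, $Qf_1/h$ is nonincreasing, which proves (22) for $x\le y$. Both $Qf_1/G$ and $G$ are nondecreasing, which proves it for $x\ge y$.

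For $x\le y$, Eq. (6) gives $Qf_\theta\le e^{E_0\Lambda_y(\theta)}f_{\varphi(\theta)}$. The ratio $Qf_\theta/Qf_1$ is nonincreasing by Lemma 1. Hence for $x\ge y$ we have $Qf_\theta\le m^{-1}e^{E_0\Lambda_y(\theta)}Qf_1$. Adding the two contributions and using (22),

$$\frac{\eta_nQf_\theta}{\eta_nQf_1}\le\frac{e^{E_0\Lambda_y(\theta)}}m\Big[\frac{\eta_n(f_{\varphi(\theta)})}{\eta_n(f_1)}+1\Big].$$

The ratio in brackets is at least one, so (23) follows. ∎

**Lemma 7.** Fix admissible $y_-\le y_+<\epsilon$ and $\delta>0$. There is a constant $T_0$ with the following property. Suppose $E_0$ is large, $\ln M\ge E_0[S(y_+)+2\delta]$, and at least half the walkers have $x\ge y_-$ at time 0. Then, with conditional probability at least $1-CnM^{-c}$, for all $T_0\le j\le n$,

$$\bar\eta_j(f_1^{y_+})\ge e^{-E_0[S(y_+)+\delta]},\qquad \eta_j(f_1^{y_+})\ge\tfrac12\bar\eta_j(f_1^{y_+}). \tag{24}$$

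*Proof.* For $y\in[y_-,y_+]$, the set $\Theta_y=\{\min(\theta_l,\vartheta(y)):l\ge0\}$ contains 0. Its cardinality is bounded because $\vartheta(y_+)<1$. Consider the statement

$$\mathcal I_j(y):\qquad r_j^y(\theta)\le A_y(\theta)+\delta(1-\theta)\quad\text{for all }\theta\in\Theta_y.$$

Since $r_0^{y_-}\le E_0^{-1}\ln2$, the statement $\mathcal I_0(y_-)$ holds for large $E_0$.

Assume $\mathcal I_j(y)$. By convexity its inequality extends to $[\vartheta(y),1]$, and so it holds at $\varphi(\theta)$ for every $\theta\in\Theta_y$. Equations (23) and (10) now give

$$\bar r_{j+1}^y(\theta)\le A_y(\theta)+\kappa\delta(1-\theta)+O(E_0^{-1/2}),\qquad\theta\in\Theta_y. \tag{25}$$

At $\theta=0$ this implies $\bar\eta_{j+1}(f_1^y)\ge e^{-E_0[S(y_+)+\delta]}\ge M^{c-1}$.

Since $f_1^y\le f_\theta^y\le1$, each $\eta_{j+1}(f_\theta^y)$ has conditional relative variance at most $M^{-c}$. With probability at least $1-CM^{-c}$, all those with $\theta\in\Theta_y\cup\{1\}$ lie within a factor of two of their means. On that event (25) holds for $r_{j+1}^y$ as well, and it extends to $[\vartheta(y),1]$ by convexity.

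Now put

$$y'=\min\{y_+,\;y+\tfrac12(1-\kappa)\delta[1-\vartheta(y_+)]\}.$$

We have $\Theta_{y'}\subset\Theta_y\cup[\vartheta(y),\vartheta(y_+)]$ and $A_{y'}\ge A_y$. Hence (21) gives $\mathcal I_{j+1}(y')$. The level reaches $y_+$ after a bounded number of steps, and (24) holds from the next step on. A union bound completes the proof. ∎

*Proof of Theorem 1(ii).* Choose $Y(0)<y_+<\min(y_\sigma,\epsilon)$, and write $f=f_1^{y_+}$. Equation (22) gives $\bar\eta_{n+1}(f)\ge m\,\eta_n(f)/\eta_n(G)$. By stationarity,

$$\tau b\le-\ln m+\mathbb E\ln[\bar\eta_n(f)/\eta_n(f)].$$

By (8), the initial condition of Lemma 7 holds with probability $1-o(1)$ for a suitable fixed $y_-$. The last logarithm is therefore at most $\ln2$ with probability $1-o(1)$. It never exceeds $C(E_0+z_n^*)$, whose second moment is $O(E_0^2)$. Thus

$$\limsup\tau b/E_0\le B(y_+).$$

Let $y_+$ increase to $\min(y_\sigma,\epsilon)$, and combine with (i). ∎

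### C. Other reconfiguration rules

We prove Theorem 1(iii). The bound (8) and all of Section IV B use only conditional independence and the average law (2). The identity (18) also persists, and $L\ge0$ by Jensen's inequality. It remains to replace the monotonicity of $L$.

Condition on $\mathcal F_{n-1}$ and set

$$\Sigma(\theta)=M\eta_n(w_\theta),\qquad \Sigma_t(\theta)=M\bar\eta_n(e^{\theta E_0\min(x,t)}).$$

The law of $x$ under $\bar\eta_n$ has no atoms, so we can choose $t_1$ with $M\bar\eta_n(x>t_1)=E_0$. For each $\theta$, Chebyshev's and Markov's inequalities show that the following hold with probability $1-O(1/E_0)$:

- Between 1 and $2E_0$ walkers lie above $t_1$.
- The sum $\sum_ie^{\theta E_0\min(x_i,t_1)}$ is within a factor of two of $\Sigma_{t_1}(\theta)$.
- The population maximum $x^*$ satisfies $M\bar\eta_n(x>x^*)\ge1/E_0$.

On this event, both $\Sigma(\theta)$ and $\Sigma_{x^*}(\theta)$ are within a factor $CE_0$ of $\Sigma_{t_1}(\theta)+e^{\theta E_0x^*}$. Therefore

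$$-\ln W_n(\theta)=\ln[\Sigma_\infty(\theta)/\Sigma_{x^*}(\theta)]+O(\ln E_0).$$

For every $t$, the function $\ln(\Sigma_\infty/\Sigma_t)$ is nondecreasing in $\theta$. Indeed, its derivative compares the means of $x$ and $\min(x,t)$ under two laws, and the first law is an increasing reweighting of the second.

By (8), $\mathbb E\ln^2W_n(\theta)=O(E_0^2)$. It follows that, uniformly for $\theta\le\theta'$,

$$L(\theta)\le L(\theta')+O(E_0^{-1/2}).$$

Thus (20) holds up to $O(E_0^{-1/2})$. For every fixed $l$ we get $\sum_{j<l}J_y(\theta_j)\le\sigma+o(1)$. These partial sums are nondecreasing in $y$ and converge to $S(y)$, so $\limsup y\le y_\sigma$. Finally, $L(\vartheta)\ge0$ still gives $\tau b/E_0\ge B(y)$, which proves the lower bound. ∎

### D. Populations above the threshold

We prove Theorem 2. Note that $E_0\le\sigma_1^{-1}\ln M$. Choose $T=\lceil C\ln M\rceil$ with $\kappa^T\le M^{-2}$.

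Call time $n$ *tame* if $z_n^*\le C\ln M$. By (8), the constant can be chosen so that

$$\mathbb P(n\text{ not tame})\le M^{-3},\qquad \mathbb E[z_n^*;\,n\text{ not tame}]\le M^{-2}.$$

We first record three facts.

*The size of $\Gamma$.* For some $c_0\in(0,1)$,

$$1/(4M)\le\Gamma\le M^{-c_0}. \tag{26}$$

The lower bound follows from $\rho(h<\frac12)=\pi(h;h<\frac12)\le\frac12$. For the upper bound, use $\Gamma\le M^{-k}\rho(h^k)$ with small $k>0$, together with $\ln\rho(h^k)=E_0[k\sigma_c+O(k^2)]$.

*Relaxation of the weighted population.* Put $u=\min(1,h/M)$. Then

$$\min(1,H_n^{-1})\,\bar p_n(u)\le\omega_n\le\max(1,H_n^{-1})\,\bar p_n(u). \tag{27}$$

The kernel $K$ is stochastically monotone and $Kz=qz+(1-q)E_0$. It therefore contracts Lipschitz constants in $z$ by the factor $q$, which gives $|K^ju-\Gamma|\le|\epsilon|q^j(z+E_0)$. Iterating (12), we obtain

$$\mathbb E[\bar p_j(u)|\mathcal F_0]\le p_0(K^ju),\qquad \Gamma-T\,\mathbb E\omega_n-M^{-1}\le\mathbb E\bar p_n(u)\le\Gamma. \tag{28}$$

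*A formula for $H_n$.* Iterating (2) with $Qh=h$ and $Qg_j=g_{j+1}$ gives

$$H_n=\frac{\eta_{n-T}(h)}{\eta_{n-T}(g_T)}\prod_{j=1}^{T-1}\frac{W_{n-j}(1)}{W_{n-j}(\theta_j)}. \tag{29}$$

Call a factor $W$ *deviant* if $|\ln W|>1/(3T)$. If time $n-T$ is tame, (7) shows that the first ratio in (29) has logarithm of modulus at most $1/3$. Therefore:

$(\ast)$ If $n-T$ is tame and no factor $W$ in (29) is deviant, then $|\ln H_n|\le1$.

**Lower bound.** The function $\Upsilon(w)=w-1-\ln w$ satisfies $\psi\le C\Upsilon$. By Lemma 4,

$$\mathbb E\Upsilon(W_n(\theta))=E_0L(\theta)\le\tau b.$$

Each factor is thus deviant with probability at most $CT^2b$. By $(\ast)$,

$$\mathbb P(H_n>e)\le CT^3b+M^{-3}.$$

Lemma 5 gives $4/M\le\mathbb E\omega_n\le Cb$. Equations (27) and (28) now yield

$$\Gamma\le(T+e)\,\mathbb E\omega_n+\mathbb P(H_n>e)+M^{-1}\le CT^3b.$$

**Upper bound.** Let $\mathcal G_n$ be the event that $H_j\ge1/e$ for all $n-T<j\le n$. We show that the process rarely leaves this event and quickly returns to it.

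*Leaving.* By Lemma 5, $W_j(\theta)$ is deviant with conditional probability at most $CT^2\omega_j$. The variable $H_j$ is $\mathcal F_{j-1}$-measurable, and (27)–(28) give $\mathbb E[\omega_j;H_j\ge1/e]\le e\Gamma$. Hence $(\ast)$ and (26) imply

$$\mathbb P(\mathcal G_{n-1}\cap\mathcal G_n^c)\le CT^3\Gamma. \tag{30}$$

*Returning.* Condition on any history for which time 0 is tame. With probability at least $0.9$, half the walkers at time $T$ lie above a fixed admissible level $y_-$. For $\epsilon>0$, simply take $y_-=0$. For $\epsilon<0$, the weight $G$ decreases with $z$, so the association inequality (used in the same way in [8]) gives

$$\bar\eta_{n+1}(z)\le\kappa\,\eta_n(z)+CE_0.$$

Hence $\mathbb E[\eta_T(z)|\mathcal F_0]\le CE_0$, and Markov's inequality proves the claim.

Apply Lemma 7 from time $T$. With conditional probability $1-o(1)$, for $2T\le j\le4T$,

$$H_j\ge\exp\{-E_0[S(y_+)-y_++\ln(1+\epsilon)+\delta]\}.$$

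The bracket tends to zero as $y_+\uparrow\epsilon$ and $\delta\downarrow0$. Fix these parameters so that $S(y_+)+2\delta\le\sigma_1$ and the right side is at least $M^{-c_0/2}$.

For these $j$, Eq. (28) gives $\mathbb E[\bar p_j(u)|\mathcal F_0]\le\Gamma+1/M$. There are $O(T^2)$ variables $W_j(\theta)$ with $2T\le j\le4T$ and $\theta\in\{\theta_1,\dots,\theta_{T-1},1\}$. The conditional probability that one of them is deviant while $H_j\ge M^{-c_0/2}$ is at most

$$CT^4M^{c_0/2}(\Gamma+1/M)=o(1).$$

Outside the exceptional events above, $(\ast)$ gives $\mathcal G_{4T}$ unless some time in $(2T,3T]$ is not tame. Removing the conditioning,

$$\mathbb P(\mathcal G_0^c\cap\mathcal G_{4T})\ge\tfrac12\mathbb P(\mathcal G_0^c)-CTM^{-3}.$$

*Conclusion.* By stationarity, the left side equals $\mathbb P(\mathcal G_0\cap\mathcal G_{4T}^c)$, which is at most $CT^4\Gamma$ by (30). Thus $\mathbb P(\mathcal G_0^c)\le CT^4\Gamma$. Since $\omega_n\le1$, Lemma 5 gives

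$$\mathbb E\psi(W_n(1))\le8\,[e\Gamma+\mathbb P(\mathcal G_0^c)]\le CT^4\Gamma.$$

Recall that $\tau b=\mathbb E\Upsilon(W_n(1))$. For $w\ge1/2$ we have $\Upsilon(w)\le C\psi(w)$. The event $W_n(1)<1/2$ has probability at most $CT^4\Gamma$, and on it

$$\Upsilon(W_n(1))\le-\ln W_n(1)\le C(E_0+z_{n-1}^*+z_n^*).$$

The tameness bounds therefore give $b\le CT^5\Gamma$. ∎

### E. Explicit forms

We now prove the Corollary.

For part (1), put $y=\epsilon/\alpha$, $t=\epsilon(1-\theta)$ and $t_*=(\alpha-1)/2$. As $\tau\to0$,

$$\Lambda_y=\frac{2\tau}\alpha[(t-t_*)^2-t_*^2]+O(\tau^2),$$

and one application of $\varphi$ changes $t$ by $-2\tau t(1+t)+O(\tau^2)$. The sum defining $S$ becomes a Riemann sum, and

$$\frac{B(y)}\tau\to\frac{(\alpha-1)^2}{2\alpha},\qquad S(y)\to\frac1\alpha\int_{t_*}^{\epsilon}\frac{(t-t_*)^2}{t(1+t)}\,dt.$$

Partial fractions turn the second limit into (16). This limit is convex in $y$, zero at $\alpha=a$ and positive thereafter, and it tends to $\sigma_c$ as $\alpha\to1$. It is therefore strictly increasing in $y$, and the inverse functions converge. This proves (15).

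For part (2), apply Lemma 3 to $\mu=\rho$ at $y=\sigma+\ln(1+\epsilon)$. With Theorem 2 this gives

$$-\frac{\ln b}{E_0}\to\max_{0\le k\le1,\;k\epsilon<1}\big\{k[\sigma+\ln(1+\epsilon)]+\ln(1-k\epsilon)\big\}.$$

The maximizer is $k(\sigma)$ of (17). The maximum vanishes at $\sigma_c$ and has derivative $k(\sigma)$.

For part (3), use $\rho(h>M)\le\Gamma\le M^{-k}\rho(h^k)$. The gamma tail on the left is $M^{-1/\epsilon+o(1)}$, and the moment on the right is finite for every $k<1/\epsilon$.

Part (4) follows from Theorem 1(i), Theorem 2 and (26). ∎

## V. DISCUSSION

In these models the effects reported in [3] have an exact description.

*Growth of the population.* The logarithm of the required population is asymptotically $\sigma_cE_0$. This is $\frac32\sigma_cN$ for the harmonic cluster, $\frac12\lambda\sigma_cN^2$ for the Calogero cluster, and $\frac346^{1/3}\sigma_cN^{4/3}$ for trapped fermions with exact nodes. The cost can thus grow faster than exponentially in $N$. A better trial function lowers the coefficient, with $\sigma_c\sim(a-1)^2/8$ as $a\to1$, but any fixed error in the width leaves the growth law unchanged.

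*Misleading extrapolations.* For $0<\sigma<\sigma_c$, multiplying $M$ by a constant does not change the limit in Theorem 1. A linear extrapolation in $1/M$ from populations in fixed ratios therefore retains the entire leading bias. By Theorem 1(iii), low-noise rules such as stratified reconfiguration do not change this.

*Nonuniversal exponents.* In the intermediate regime and at fixed $M$, the exponent (17) decreases as the system grows or the trial function worsens. These are the trends seen in [3], and the crossover at $\sigma_2$ resembles the one seen in [7]. The formula for $\Gamma$ identifies the mechanism. Configurations with $h>M$ carry ground state weight but are too rare in the mixed distribution to be represented properly by $M$ walkers.

The comparison with parahydrogen is qualitative. Our proofs rely on the trial error lying in one collective coordinate, and they do not predict the fitted values $0.20$ and $0.34$. They also do not cover fluctuating populations or the reweighting correction of [2]. They do establish that exponential population requirements and anomalous exponents occur with an exact propagator, a size-independent spectral gap and no sign problem.
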